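# A short proof that free spaces over ultrametric spaces are isomorphic to $\ell_1$ and have monotone bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cúth and Doucha proved that the Lipschitz-free space over an infinite separable ultrametric space is isomorphic to $\ell_1$ and has a monotone Schauder basis. We prove both statements directly. For the first, we write down an $\ell_1$-basis whose coordinate functionals are multiples of indicators of balls, and the only estimate needed is a geometric series. The second takes one application of the ultrametric inequality.

## 1. Introduction

Let $(M,d)$ be a metric space with base point $0$. Let $\operatorname{Lip}_0(M)$ be the space of real Lipschitz functions vanishing at $0$, normed by the Lipschitz constant. The *Lipschitz-free space* $\mathcal F(M)$ is the closed linear span in $\operatorname{Lip}_0(M)^*$ of the evaluations $\delta(x)\colon f\mapsto f(x)$. In particular, $\delta(0)=0$ and $\|\delta(x)-\delta(y)\|\le d(x,y)$. The space $M$ is *ultrametric* if $d(x,z)\le\max\{d(x,y),d(y,z)\}$ for all $x,y,z\in M$.

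**Theorem.** *Let $M$ be an infinite separable ultrametric space.*

**(A)** *$\mathcal F(M)$ is isomorphic to $\ell_1$, with Banach–Mazur distance at most $8$.*

**(B)** *$\mathcal F(M)$ has a monotone Schauder basis.*

For finite $M$ the same proofs apply, with $\ell_1^{|M|-1}$ in place of $\ell_1$.

### Previous results

Dalet [5] proved the isomorphism with $\ell_1$ and the metric approximation property for proper ultrametric spaces. The theorem above, without the constant $8$, is due to Cúth and Doucha [4, Theorems 1 and 2].

Their proof of (A) rounds the metric, embeds the resulting space in an $\mathbb R$-tree, determines the branching points, and retracts them onto the space. It then applies Godard's theorem on subsets of $\mathbb R$-trees [7] and Pełczyński's theorem on complemented subspaces of $\ell_1$. Their proof of (B) constructs a commuting sequence of $1$-Lipschitz retractions of $M$ onto finite sets. Albiac, Ansorena, Cúth and Doucha [2] extended the isomorphism theorem to free $p$-spaces.

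The shortest argument I know of in the literature is that of Dilworth, Kutzarova and Ostrovskii [6, Section 2], which covers (A) for *finite* $M$ and gives the constant $8$. They embed $M$ in a weighted tree, remove the extra vertices by Gupta's Steiner point removal theorem [8], and identify the free space of the resulting tree. Bhore, Filtser, Khodabandeh and Tóth [3, Theorem 6] construct a spanning tree of stretch $8$ for an ultrametric one point at a time. Their construction could replace the first two of these steps.

### What is new

The contribution is the proof. For (A), we exhibit a basis together with its coordinate functionals, so that the lower $\ell_1$-estimate comes from a single explicit test function. The proof uses no auxiliary metric or tree, no estimate of path lengths, and no complementation or structure theorem.

For (B), we move only one point at a time. This removes the need to define retractions on all of $M$, to break ties consistently, or to check that retractions commute.

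Several ingredients have precedents.

- The pairs $(x_n,x_{n'})$ below are essentially the edges of the tree in [3].
- Nested nets at geometric scales are standard; see, for example, [1, Lemma 2.3].
- For the $2$-adic integers with $x_n=n$, our functions $\mathbf 1_{B_n}$ are the van der Put functions of non-archimedean analysis [10].
- Signed sums of indicators of points are used as test functions in [6, Section 3] to find $\ell_1^k$-subspaces.

## 2. Notation

Write $B(x,r)=\{u\in M: d(u,x)<r\}$. By the ultrametric inequality, $d(u,v)<r$ is an equivalence relation, and its classes are the balls of radius $r$. Thus:

**(U)** If $d(u,v)<r$, then $B(u,r)=B(v,r)$, and every ball of radius $r$ contains both of $u,v$ or neither.

Fix a dense sequence $x_0=0,x_1,x_2,\dots$ of distinct points of $M$. Both bases come from the following observation.

**(S)** If $y_n\in\{x_0,\dots,x_{n-1}\}$ for each $n\ge1$, then the vectors $\delta(x_n)-\delta(y_n)$ span a dense subspace of $\mathcal F(M)$.

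Indeed, by induction their span contains every $\delta(x_n)$, and $\delta$ is continuous.

## 3. Proof of (A)

Put $r_0=\infty$. For $n\ge1$:

- let $r_n$ be the largest number of the form $2^k$, $k\in\mathbb Z$, such that the ball $B_n=B(x_n,r_n)$ contains none of $x_0,\dots,x_{n-1}$;
- let $x_{n'}$ be the first term of the sequence lying in $B(x_n,2r_n)$.

Maximality of $r_n$ gives $n'<n$. Moreover,

$$
d(x_m,x_n)\ge\min\{r_m,r_n\}\qquad(m\ne n), \tag{1}
$$

$$
d(x_n,x_{n'})<2r_n\le r_{n'}\qquad(n\ge1). \tag{2}
$$

Inequality (1) holds because the ball of the later point misses the earlier point. The last inequality in (2) holds because $B(x_{n'},2r_n)=B(x_n,2r_n)$ contains no term before $x_{n'}$.

For $n\ge1$ define

$$
e_n=\frac{\delta(x_n)-\delta(x_{n'})}{r_n},\qquad f_n=r_n\mathbf 1_{B_n}.
$$

Then $\|e_n\|\le2$ and $f_n(0)=0$.

**Step 1.** *For all $u,v\in M$ we have $\sum_{n\ge1}|f_n(u)-f_n(v)|\le4\,d(u,v)$.*

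The left side is the sum of the radii of those balls $B_n$ that contain exactly one of $u,v$. By (U), each such radius is at most $d(u,v)$. By (1), balls $B_m,B_n$ with $m\ne n$ and $r_m=r_n$ are disjoint, so each radius occurs at most twice, once for $u$ and once for $v$. The powers of $2$ not exceeding $d(u,v)$ sum to at most $2\,d(u,v)$, and the claim follows.

**Step 2.** *For $m,n\ge1$, the number $\langle e_n,f_m\rangle$ is $1$ if $m=n$ and $0$ otherwise.*

If $r_m>r_n$, then $r_m\ge2r_n>d(x_n,x_{n'})$. Hence $B_m$ contains both of $x_n,x_{n'}$ or neither, and $\langle e_n,f_m\rangle=0$.

If $r_m\le r_n$, then $r_m<r_{n'}$ by (2), and in particular $m\ne n'$. By (1), $B_m$ misses $x_{n'}$, and it contains $x_n$ exactly when $m=n$.

**Conclusion.** Given real numbers $a_1,\dots,a_N$, put $f=\sum_{n\le N}\operatorname{sgn}(a_n)f_n$. Step 1 gives $\|f\|\le4$, and Step 2 gives $\langle\sum a_ne_n,f\rangle=\sum|a_n|$. Therefore

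$$
\frac14\sum_{n=1}^N|a_n|\ \le\ \Big\|\sum_{n=1}^Na_ne_n\Big\|\ \le\ 2\sum_{n=1}^N|a_n|.
$$

So $(a_n)\mapsto\sum a_ne_n$ is an isomorphism of $\ell_1$ onto a closed subspace of $\mathcal F(M)$, with distortion at most $8$. By (S), this subspace is all of $\mathcal F(M)$. $\qquad\blacksquare$

## 4. Proof of (B)

Let $M_n=\{x_0,\dots,x_n\}$. For $n\ge1$, let $y_n$ be any point of $M_{n-1}$ nearest to $x_n$, and put $v_n=\delta(x_n)-\delta(y_n)$. These vectors are nonzero and have dense span by (S). By the usual basis criterion [9, Proposition 1.a.3], such a sequence is a monotone basis provided that

$$
\Big\|\sum_{k<n}a_kv_k\Big\|\le\Big\|\sum_{k\le n}a_kv_k\Big\| \tag{3}
$$

for all $n$ and all real $a_1,\dots,a_n$.

For every $z\in M_{n-1}$,

$$
d(y_n,z)\le\max\{d(y_n,x_n),d(x_n,z)\}=d(x_n,z).
$$

Thus the map $R\colon M_n\to M_{n-1}$ that sends $x_n$ to $y_n$ and fixes the other points is $1$-Lipschitz.

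Let $f\in\operatorname{Lip}_0(M)$ with $\|f\|\le1$. Extend $f\circ R$ to a $1$-Lipschitz function $g$ on $M$ by McShane's formula

$$
g(u)=\min_{z\in M_n}\big(f(Rz)+d(u,z)\big).
$$

Then $g=f$ on $M_{n-1}$ and $g(x_n)=g(y_n)$, so

$$
\Big\langle\sum_{k<n}a_kv_k,\,f\Big\rangle=\Big\langle\sum_{k\le n}a_kv_k,\,g\Big\rangle\le\Big\|\sum_{k\le n}a_kv_k\Big\|.
$$

Taking the supremum over $f$ gives (3). $\qquad\blacksquare$

## 5. Remarks

The proof of the theorem is complete. The first two remarks show that the argument of Section 3 applies more widely. I claim no priority for their conclusions, nor that the constants are optimal.

**1. Separability is not needed for (A).** For every ultrametric space $M$, the space $\mathcal F(M)$ is $8$-isomorphic to $\ell_1(\Gamma)$ for some set $\Gamma$.

To see this, well-order $M$ with $0$ first, and let $D$ be the set of points that are the least element of some ball. Every ball meets $D$, so $D$ is dense. By (U), each point of $D\setminus\{0\}$ has positive distance from the set of its predecessors. We may therefore use the well-ordered set $D$ in place of the sequence $(x_n)$, and the radii are again well defined. Statement (S) holds by transfinite induction, and Section 3 applies unchanged with $\Gamma=D\setminus\{0\}$.

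**2. Free $p$-spaces.** Let $0<p\le1$ and let $M$ be as in the theorem. The free $p$-space $\mathcal F_p(M)$ is a $p$-Banach space densely spanned by an isometric copy $\delta(M)$ of $M$, with $\delta(0)=0$. Every $L$-Lipschitz map from $M$ to a $p$-Banach space that vanishes at $0$ extends to a linear operator on $\mathcal F_p(M)$ of norm at most $L$; see [2, Section 4].

The count in Step 1 gives

$$
\sum_n|f_n(u)-f_n(v)|^p\le C_p^{\,p}\,d(u,v)^p,\qquad C_p=\Big(\frac{2}{1-2^{-p}}\Big)^{1/p}.
$$

Hence $u\mapsto(f_n(u))_n$ extends to an operator $\mathcal F_p(M)\to\ell_p$ of norm at most $C_p$. By Step 2, it sends $e_n$ to the $n$th unit vector. Together with the $p$-triangle inequality, this gives

$$
C_p^{-1}\|a\|_p\le\Big\|\sum a_ne_n\Big\|\le2\|a\|_p
$$

for finitely supported $a=(a_n)$. The span of the $e_n$ is dense, as in (S). This recovers the theorem of [2] that $\mathcal F_p(M)$ is isomorphic to $\ell_p$, with distortion at most $2C_p$.

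**3. Why two bases are used.** The normalized basis of Section 4 need not be equivalent to the unit vector basis of $\ell_1$. Take the space $M=\{0,1,2,\dots\}$ with $d(m,n)=1+2^{-\min\{m,n\}}$ for $m\ne n$, which appears in [1], and let $x_n=n$. Then $y_n=n-1$, so $1\le\|v_n\|\le2$, while $\|v_1+\dots+v_n\|=\|\delta(n)\|=2$ for every $n\ge1$.
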